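# Intrinsic width of the optical doublet in a Bose-condensed gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the random phase approximation, a Doppler-free absorption line of a partially condensed Bose gas consists of two infinitely sharp peaks. We obtain the next order of the dilute-gas expansion in closed form. Bogoliubov phonons shift the peaks and broaden them in proportion to $a^{3/2}$, where $a$ is the scattering length. In the dilute limit this exceeds the elastic collision rate, which scales as $a^2$. The mechanism always damps the upper line. It damps the lower line only if $0<a_{12}<a_{11}$, and otherwise that line has a width of order $a^2\ln^2 a$. We calculate both widths through order $a^2\ln a$.

---

Interaction shifts of internal transitions are a standard probe of cold Bose gases [1,2]. Oktel and Levitov [3] showed that momentum exchange between excited and ground-state atoms makes such a transition a collective mode. In their random phase approximation (RPA) the line splits in two below $T_{\rm BEC}$, and the Doppler width vanishes exponentially at small wavevector. They estimated the residual width by the elastic collision rate $\tau_{\rm el}^{-1}$, and they treated the atoms as free particles whenever $T$ exceeds the interaction energy.

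Later theories also give widths of second order in the scattering lengths. Pethick and Stoof [4] calculated the width in the normal gas and indicated, without doing so, how a condensate might be included. Nikuni and Williams [5] built a kinetic theory of the condensed gas from Hartree–Fock atoms.

In the related impurity problem, Levinsen *et al.* [6] found the second-order self-energy in a Bogoliubov gas. They evaluated it at the unperturbed frequency, where the one-phonon term is real for equal masses. They also found a squared logarithm in the damping just above $T_{\rm BEC}$. A resummation splits the impurity peak [7], although higher orders have been argued to merge the branches [8]. We know of no controlled calculation of the widths of the doublet.

Here we show that phonons determine these widths even at $T\sim T_{\rm BEC}$. Exchange displaces both lines from the energy of an excited atom at rest by an amount of order the interaction energy. Phonons of that energy have large thermal occupation. A line can therefore decay rapidly into a moving excited atom by emitting or absorbing one phonon, provided that energy and momentum can be conserved.

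*Problem:* We use the model of Ref. [3], with $\hbar=k_B=1$. A uniform gas of density $N$ is in internal state 1 and is weakly driven to state 2, which lies higher by $\omega_0$. The couplings are $\lambda_{ij}=4\pi a_{ij}/m$, with $a_{11}=a>0$.

Let $N_T=2.612\,(mT/2\pi)^{3/2}$ and $N_c=N-N_T$ be the ideal-gas thermal and condensate densities, and let $v_T=(2T/m)^{1/2}$. Define

$$
\Delta=\lambda_{11}N_c,\qquad \alpha=a_{12}/a_{11},\qquad \delta=\alpha-1,\qquad R=N_T/N_c .
$$

We take $Na^3\to0$ at fixed $0<T/T_{\rm BEC}<1$ and fixed $\alpha\ne0,1$. The expansion parameter and its accompanying logarithm are

$$
\eta=mT\left(\frac{a}{\pi N_c}\right)^{1/2}\sim(Na^3)^{1/6},\qquad L=\ln\frac{T}{\Delta}. \tag{1}
$$

In this limit $\Delta/T\sim\eta^2$ and $\tau_{\rm el}^{-1}\sim\eta^2\Delta$. We measure the frequency by the variable $x$,

$$
\omega=\omega_0+(\lambda_{12}-2\lambda_{11})N+x\Delta , \tag{2}
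$$

and set the excitation wavevector $k$ to zero until the end of the calculation.

Our method is a systematic loop expansion. The remainders quoted below follow from power counting and are not mathematically rigorous bounds.

*Summary of results:* The absorption is proportional to $-{\rm Im}\,\chi$, where $\chi=(N_c/\Delta)\,\Pi/(1-\alpha\Pi)$. Away from $x=0$ and $x=-\delta$, and in particular at both lines,

$$
\Pi=\frac Rx+\frac1{x+\delta}+\eta\,\frac{\delta\,[\delta F(x)-4]}{(x+\delta)^2}+O(\eta^2L^2), \tag{3}
$$

$$
F(x)=\frac{(x-1)^2(-x-i0)^{-3/2}-4}{x+1}. \tag{4}
$$

The singularity of $F$ at $x=-1$ is removable.

The first two terms of (3) are the RPA [3]. They give lines at the roots $x_+>1>x_-$ of

$$
(x-1)(x-\alpha R)=\alpha^2R . \tag{5}
$$

The condensate's share in each mode is $Z=[1+R(x+\delta)^2/x^2]^{-1}$. The third term of (3) shifts each line by

$$
\eta\Delta\,Z\delta\,[\delta\,{\rm Re}F(x)-4]. \tag{6}
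$$

Our main result is the half-width of each line,

$$
\frac{\gamma}{\Delta}=Z\delta^2\left[\eta\,\frac{(x-1)^2\,\Theta(x)}{x^{3/2}(x+1)}+\frac{\eta^2}{2\pi}\left(\frac B2L^2+CL\right)\right]+O(\eta^2). \tag{7}
$$

Here $x=x_\pm$ and $\Theta$ is the step function. With $\theta=(x-1)/(x+1)$, the coefficients are

$$
\begin{aligned}
B&=\frac{(2x+\alpha-2)^2+4(x+\delta)^2}{x^2},\\
C&=-B\ln2-\frac{\alpha^2}{x^2}+\left[\frac{2\alpha^2}{(x+1)^2}-\frac{\alpha^2\theta^2+4\alpha\theta(x+\delta)}{x^2}\right]\ln\frac{4|x|}{(x-1)^2}.
\end{aligned} \tag{8}
$$

The first term in (7) scales as $a^{3/2}$ and exceeds $\tau_{\rm el}^{-1}$ by a factor of order $1/\eta$. It is always present for the upper line. Since $x_+x_-=\alpha(1-\alpha)R$, it is present for the lower line **if and only if $0<a_{12}<a_{11}$**. Outside this interval the second term gives the leading width of the lower line.

For example, $\alpha=3$ and $R=2/3$ give $x_+=4$ and $x_-=-1$. The leading widths are then $\gamma_+=\frac9{25}\eta\Delta$ and $\gamma_-=\frac3\pi\eta^2L^2\Delta$.

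The phonons also produce an absorption continuum that is absent in the RPA. For $x>0$, away from the lines,

$$
-{\rm Im}\,\chi=\frac{N_c}{\Delta}\,\frac{\eta\,\delta^2\sqrt x\,(x-1)^2}{(x+1)(x-x_+)^2(x-x_-)^2}. \tag{9}
$$

Its node at $x=1$ separates phonon absorption ($0<x<1$) from phonon emission ($x>1$).

*Calculation:* We measure energies in units of $\Delta$ and densities in units of $N_c$. Then $\lambda_{11}=1$, $\lambda_{12}=\alpha$, and the total density is $n=1+R$. We write $\nu=\omega-\omega_0=x+(\alpha-2)n$.

(i) We begin with an exact equation of motion. Let $\psi$ and $\phi$ be the fields of states 1 and 2, with the common rotation at the chemical potential $\mu$ removed. The drive is $Ae^{-i\omega t}\phi^\dagger\psi+{\rm h.c.}$, and $\langle\psi^\dagger\phi\rangle=\chi Ae^{-i\omega t}$.

To first order in $A$, the field $\phi$ acts on states that contain no excited atom. It therefore moves in the density $\rho=\psi^\dagger\psi$ of the undriven gas. With $\hat\epsilon=-\nabla^2/2m$,

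$$
i\partial_t\psi=(\hat\epsilon-\mu+\rho)\psi,\qquad
i\partial_t\phi=(\hat\epsilon+\omega_0-\mu+\alpha\rho)\phi+Ae^{-i\omega t}\psi .
$$

Put $\phi=e^{-i\omega t}(s\psi+\zeta)$, and choose the number $s$ so that $\langle\zeta\rangle=0$. Then

$$
(i\partial_t+\nu+\mu-\hat\epsilon-\alpha\rho)\,\zeta=(A-\nu s+\delta\,s\rho)\,\psi . \tag{10}
$$

Write $\psi=\sqrt{n_0}+\tilde\psi$, and define $\sigma=\langle\tilde\psi^\dagger\zeta\rangle$ and $\kappa=\langle\tilde\psi\zeta\rangle$. The induced coherence is $S=sn+\sigma$. The drive together with the exchange field is $h=A+\alpha S$. Defining $\Pi=S/h$ gives $\chi=\Pi/(1-\alpha\Pi)$ exactly.

In equilibrium $\langle\rho\psi\rangle=\mu\sqrt{n_0}$, so the average of (10) is

$$
(\nu-\delta\mu)s=A+\alpha\left(\sigma+\kappa+\langle\tilde\psi^\dagger\tilde\psi\zeta\rangle/\sqrt{n_0}\right). \tag{11}
$$

(ii) Next we determine which terms must be kept. The role of $\eta$ is familiar from phonon damping [9]. The separation of fast and slow loops follows the treatment of hot gauge theories [10]. In this step only, we restore units. There are three momentum scales:

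$$
p_T=(mT)^{1/2},\qquad p_\Delta=(m\Delta)^{1/2}\sim\eta p_T,\qquad p_*=\Delta/v_T\sim\eta^2p_T .
$$

Each loop carries at most one large Bose factor, of order $mT/p^2$. A loop at momentum $p\lesssim p_T$ with energy denominators of order $\Delta$ thus has relative weight $mTp/N_c\sim p/p_T$. Three cases arise.

- For $p\gg p_\Delta$, a single loop escapes further suppression only if it is a Hartree–Fock tadpole, or the bubble formed by an excited atom and a hole of equal momentum. These loops are of order one. We sum them to all orders, using the exact density in the Hartree terms.
- Every other single loop acquires a factor $(p_\Delta/p)^2$ at large $p$. It is dominated by $p\sim p_\Delta$ and is of order $\eta$.
- If two loops with momenta $p\gtrsim Q$ share a line, a Doppler denominator $pQ/m$ appears. Their weight is $(pQ/p_T^2)\min(1,m\Delta/pQ)\lesssim\eta^2$. Summing over the decades of $p$ and $Q$ gives at most $\eta^2L^2$. Each further thermal bubble at the same $Q$ brings a factor $\min(1,p_*/Q)$. Such chains are therefore dominated by $Q\sim p_*$ and are of order $\eta^2$.

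Vacuum ladders are contained in the scattering lengths. The remaining zero-point terms are of order $\eta^3$.

This counting remains valid at the resonances. By construction, $\Pi$ contains no collective propagator at the external momentum. Inside a loop such a propagator occurs only for $Q\lesssim p_*$, and its denominator vanishes no faster than $Q^2$ as $Q\to0$. It couples to the density and to the gradient of the condensate phase. For $a_{11}>0$ both have bounded fluctuations at small $Q$, so the integral converges.

To order $\eta$ we may therefore drop the three-field average in (11) and factorize (10) into pair averages.

(iii) We now evaluate the resulting loop. The Bogoliubov modes are

$$
\tilde\psi_Q=u\beta_Qe^{-iEt}-v\beta_{-Q}^\dagger e^{iEt},\qquad \epsilon=Q^2/2m,\qquad E^2=\epsilon(\epsilon+2),
$$

with $u(u-v)=(E+\epsilon)/2E$ and $v(u-v)=(E-\epsilon)/2E$. At $Q\sim p_\Delta$ their occupation is $T/E$. With $\int_Q=\int d^3Q/(2\pi)^3$, all the required integrals follow from

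$$
T\int_Q\frac1{(\epsilon+z_1)(\epsilon+z_2)}=\frac{\sqrt2\,\eta}{\sqrt{z_1}+\sqrt{z_2}} . \tag{12}
$$

In particular,

$$
\tilde n=\langle\tilde\psi^\dagger\tilde\psi\rangle=R-T\!\int_Q E^{-2}=R-\eta,\qquad
\tilde m=\langle\tilde\psi\tilde\psi\rangle=-T\!\int_Q E^{-2}=-\eta .
$$

Hence $n_0=1+\eta$ and $\mu=n_0+2\tilde n+\tilde m=2n-1-2\eta$. Equation (11) becomes

$$
[x+\delta(1+2\eta)]\,s=h+\alpha\kappa , \tag{13}
$$

and the fluctuating part of (10) becomes

$$
(i\partial_t+x-1-2\eta-\hat\epsilon)\,\zeta=(h-sx)\,\tilde\psi+[\delta s(n_0+\tilde m)+\alpha\kappa]\,\tilde\psi^\dagger . \tag{14}
$$

A thermal atom oscillates at the frequency $\epsilon+2n-\mu=\epsilon+1+2\eta$, and for it the last term of (14) is far off resonance. Thus $\zeta=(h-sx)\tilde\psi/x$ for thermal atoms, and they contribute $R(h-sx)/x$ to $\sigma$.

The remainder of $\sigma$, and all of $\kappa$, come from $Q\sim p_\Delta$ and are already of order $\eta$. We may therefore evaluate them with (14) at leading order. By (13), its right side is then $\delta s(\tilde\psi+\tilde\psi^\dagger)$, which is proportional to the density fluctuation. The solution is

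$$
\zeta_Q=\delta s\,(u-v)\left[\frac{\beta_Qe^{-iEt}}{x-1-\epsilon+E}+\frac{\beta_{-Q}^\dagger e^{iEt}}{x-1-\epsilon-E}\right]. \tag{15}
$$

The product of the two denominators is linear in $\epsilon$, which makes the integrals elementary. With $r=(-x-i0)^{1/2}$, it equals

$$
\mathcal D=(x-1)^2-2x\epsilon=2r^2\left[\epsilon+\frac{(1+r^2)^2}{2r^2}\right].
$$

We average (15) with $\tilde\psi$ and with $\tilde\psi^\dagger$. In the second average we subtract the term $\delta s\,T/\epsilon x$, which is already counted in the thermal contribution. This gives

$$
\kappa=\delta s\,T\!\int_Q\frac{x+1}{(\epsilon+2)\mathcal D}=\eta\,\delta s\,J,
$$

$$
\sigma-\frac{R(h-sx)}{x}=\delta s\,T\!\int_Q\left[\frac{x+1}{(\epsilon+2)\mathcal D}-\frac{(x-1)^2}{x\epsilon\mathcal D}\right]=\eta\,\delta s\,I .
$$

By (12),

$$
J=\frac{1-r}{r(1+r)},\qquad I=J+\frac{1+r^2}{r^3}.
$$

Substitution into (13) and into $S=sn+\sigma$ yields

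$$
\Pi=\frac Rx+\frac{1+\eta\delta I}{x+\delta+\eta\delta(2-\alpha J)} . \tag{16}
$$

The term linear in $\eta$ is

$$
\frac{\eta\delta\,[\delta(I+J)+xI+J-2]}{(x+\delta)^2}.
$$

Using $x=-r^2$, one finds $xI+J=-2$ and $I+J=F$. This establishes (3).

The RPA part of $\Pi$ has derivative $-1/[Z(x+\delta)^2]$. A small addition $\Pi'$ therefore moves a root of $1=\alpha\Pi$ by

$$
Z(x+\delta)^2\,\Pi' . \tag{17}
$$

Since ${\rm Im}F=-\Theta(x)(x-1)^2/[x^{3/2}(x+1)]$, we obtain (6) and the first term of (7). The continuum (9) follows because the RPA value of $1-\alpha\Pi$ is $(x-x_+)(x-x_-)/[x(x+\delta)]$.

The step function expresses energy conservation. The poles of (15) lie at $x=1+\epsilon\pm E$, and these values cover exactly the half-line $x>0$.

(iv) There are three checks on (3).

- At $\delta=0$ it gives $\chi=n/\nu$. This is the unshifted, undamped line required by the symmetry between the two internal states.
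- At large $x$ it gives $\Pi\to n/x-\delta(1+4\eta)/x^2$, so the mean shift is $\delta(2n^2-1-4\eta)/n$. The sum rule for contact interactions [11] requires $\delta\langle\psi^\dagger\psi^\dagger\psi\psi\rangle/n$. To order $\eta$, Wick's theorem gives $\langle\psi^\dagger\psi^\dagger\psi\psi\rangle=2n^2-n_0^2+2n_0\tilde m=2n^2-1-4\eta$, in agreement.
- For $R\ll1$, Eqs. (5) and (6) place the upper line at $\nu=\alpha n+\alpha^2(R-2\eta)-\mu$. The term $\alpha^2(R-2\eta)$ equals the thermal one-phonon self-energy of Ref. [6] for $T\gg\Delta$.

(v) We turn to the logarithmic terms of the width. By step (ii), they arise when an atom of momentum $p$ couples to a slower quantum of momentum $Q$.

Set $h=1$. At leading order, the ratio of the excited field to the ground-state field is $s=1/(x+\delta)$ for the condensate and $1/x$ for the fast atom. The slow quantum modulates two things: the Hartree–Fock detuning $(\alpha-2)\rho$ of the fast atom, and the exchange field. The deviation of the fast atom's excited field from $\psi_p/x$ is thus driven by $V\psi_p$, where

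$$
V=\left(\frac{\alpha-2}{x}+\alpha s\right)(\tilde\psi+\tilde\psi^\dagger)+\alpha\zeta .
$$

Inserting (15), we find

$$
V_Q=\frac{\delta\,(u-v)}{x+\delta}\left(b_+\beta_Qe^{-iEt}+b_-\beta^\dagger_{-Q}e^{iEt}\right),
$$

$$
b_\pm=2+\frac{\alpha-2}{x}+\frac{\alpha}{x-1-\epsilon\pm E}. \tag{18}
$$

We have $(u-v)^2T/E=T/(\epsilon+2)$. Second order in $V$ therefore adds to $\Pi$ the term

$$
\Pi'=\frac{\delta^2}{(x+\delta)^2}\int_Q\frac{T}{\epsilon+2}\sum_\pm b_\pm^2\,\Pi_T(Q,\,x-\epsilon\pm E). \tag{19}
$$

Here $\Pi_T$ is the thermal bubble, built from the ideal Bose distribution $f_p$:

$$
\Pi_T(Q,w)=\int_p\frac{f_p}{w-\mathbf p\cdot\mathbf Q/m+i0}
=-\frac{im^2T}{4\pi Q}\left[\ln\frac{T}{\epsilon_{\min}}+O(1)\right],\qquad \epsilon_{\min}=\frac{w^2}{4\epsilon}.
$$

The last form holds for $\epsilon_{\min}\ll T$.

No other contribution to the width contains a logarithm at this order, for the following reasons.

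- The real part of $\Pi_T$ has none, since its leading integrand is odd in $\mathbf p$.
- The density bubble has none, since it contains the difference $f_p-f_{p+Q}$.
- For $Q\gg p_\Delta$ the $b_\pm$ are real, so principal-value terms from this region only shift the lines.
- Collisions among four thermal atoms converge in the infrared and contribute $O(\eta^2)$.

It remains to fix the argument of the logarithm. For emission at $\epsilon\gg1$ we have $w\simeq-2\epsilon$, so $\epsilon_{\min}=\epsilon$. For absorption, two identical atoms are removed from the gas. Counting each pair once requires $p>Q$, which again gives the lower limit $\epsilon$. For $\epsilon\lesssim1$, $\ln\epsilon_{\min}$ is integrable and independent of $L$.

We may thus replace the logarithm by $L-\ln(1+\epsilon)$, with an error $O(\eta^2)$ in $\Pi'$. Equations (17) and (19) then give the additional width

$$
\frac{\gamma'}{\Delta}=\frac{\eta^2Z\delta^2}{2\pi}\,{\rm Re}\int_0^{e^L}\!d\epsilon\;\frac{b_+^2+b_-^2}{\epsilon+2}\,[L-\ln(1+\epsilon)]+O(\eta^2), \tag{20}
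$$

where $x\to x+i0$. For $x<0$ the $b_\pm$ have no poles, and (20) is the golden rule for decay involving two quanta.

To evaluate (20), put $\epsilon_*=(x-1)^2/2x$ and $E_*=(x^2-1)/2x$. From (18),

$$
b_+^2+b_-^2=B+\frac{\alpha^2/x-4\alpha E_*(x+\delta)/x^2}{\epsilon-\epsilon_*}+\frac{\alpha^2E_*^2/x^2}{(\epsilon-\epsilon_*)^2}.
$$

The real part of the integral is therefore $BL^2/2+CL+O(1)$, with

$$
C={\rm Re}\int_0^\infty d\epsilon\left[\frac{b_+^2+b_-^2}{\epsilon+2}-\frac B{\epsilon+1}\right].
$$

We now use

$$
{\rm Re}\int_0^\infty\frac{d\epsilon}{(\epsilon+2)(\epsilon-\epsilon_*)}=\frac{\ln(2/|\epsilon_*|)}{\epsilon_*+2}
$$

and its derivative with respect to $\epsilon_*$. Together with $E_*^2=\epsilon_*(\epsilon_*+2)$ and $E_*/(\epsilon_*+2)=\theta$, this gives (8) and completes the derivation of (7).

(vi) Finally, consider a wavevector $k\lesssim\Delta/v_T$. The recoil energy is of order $\eta^2\Delta$. The Doppler shift of the slow quanta is of order $\eta\Delta$, and they enter only at order $\eta$. Both effects are beyond the accuracy of (3).

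Only the thermal term changes, so (3) holds with $R/x$ replaced by $\Pi_T(k,x)$. The Doppler width that follows falls as $\exp[-(x_\pm\Delta/kv_T)^2]$. The exponential narrowing predicted in Ref. [3] therefore ends at the widths (7).

*Conclusion:* We have carried the theory of the optical doublet one order beyond the RPA and obtained the intrinsic widths of both lines. The leading damping is the emission or absorption of a single phonon, of order $a^{3/2}$, which a theory based on free-particle collisions cannot produce. Energy conservation protects the lower line from this process unless $0<a_{12}<a_{11}$. The two lines can therefore have widths with different powers of the gas parameter.

The result has two limitations. First, we have not calculated the term of order $a^2$ that carries no logarithm. In the example above, $Na^3=10^{-6}$ gives $\eta\approx0.13$ and $L\approx3$, so the terms of (7) are comparable. A precise comparison with experiment at such densities would need this constant as well. Second, the error estimates exclude the critical region and the ideal gas $a_{11}=0$, whose long-wavelength density fluctuations are unbounded.
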